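# A sharp form of Kazdan's deformation theorem for manifolds with boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $g$ be a complete metric with nonnegative scalar curvature and mean convex boundary on a noncompact manifold. We prove a dichotomy. Either the scalar curvature can be increased everywhere, keeping the mean curvature fixed, by perturbations that are arbitrarily small and decay arbitrarily fast with all derivatives; or $g$ is a linearly stable Ricci-flat metric with totally geodesic boundary. In the second case, every sufficiently small and rapidly decaying perturbation with nonnegative scalar and mean curvature is isometric to $g$. No asymptotic condition on $g$ is assumed.

## 1. Introduction

Throughout, $M$ is a connected smooth manifold of dimension $n\ge3$. Its boundary may be empty, noncompact or disconnected, and compact supports may meet $\partial M$. We write $R$ for the scalar curvature, $\nu$ for the outward unit normal, $A=\nabla\nu$ for the second fundamental form, and $H=\operatorname{tr}A$.

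### Previous results

Extending Kazdan's theorem [K] to manifolds with boundary, Cruz and Silva Santos proved the following [CS, Theorem 1.1].

> If $R_g\ge0$, $H_g\ge0$ and $\mathrm{Ric}_g\not\equiv0$, then there is a metric $\hat g$ with $R_{\hat g}>0$, $H_{\hat g}\ge0$ and $c_1g\le\hat g\le c_2g$ for some $c_1,c_2>0$. A minimal boundary remains minimal.

They also obtain $R_{\hat g}\ge0$ and $H_{\hat g}>0$ when $\mathrm{Ric}\not\equiv0$ or $A\not\equiv0$. Their proofs use a global conformal factor, and give no decay of $\hat g-g$.

Compactly supported deformations were constructed by Corvino [Co], and near the boundary by Sheng [S], on domains that have no static potential of any sign.

For open Ricci-flat manifolds without boundary and without nonconstant affine functions, Dahl and Kröncke [DK] proved that linear stability is equivalent to scalar curvature rigidity under small compactly supported perturbations.

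### New results

We use the *fine* (strong Whitney) topology. A basic neighbourhood of $g$ is
$$\{g+h:\ \|h\|_{C^{m_i}(L_i)}<\varepsilon_i\ \text{ for all } i\},$$
where $(L_i)$ is a locally finite family of compact sets, and the $m_i\in\mathbb N$ and $\varepsilon_i>0$ are arbitrary. If $g$ is complete, so are all finely close metrics.

Call $g$ **flexible** if every fine neighbourhood of $g$ contains a metric $\hat g$ with
$$R_{\hat g}>R_g\ \text{ on } M,\qquad H_{\hat g}=H_g\ \text{ on }\partial M .$$
Every fine neighbourhood then also contains a metric with $R_{\hat g}>R_g$ and $H_{\hat g}>H_g$ (Remark 2.3).

Suppose that $\mathrm{Ric}=0$ and $A=0$. Then the double $N$ of $M$ is a smooth Ricci-flat manifold (see §4). Call a tensor on $N$ *even* if it is invariant under the reflection. If $\partial M=\emptyset$, put $N=M$ and call every tensor even. Let $\mathcal L=\nabla^*\nabla-2\mathring R$ be the Lichnerowicz Laplacian. We call $g$ **stable** if
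$$E(h):=\int_N\langle\mathcal Lh,h\rangle\ge0$$
for every even, compactly supported symmetric 2-tensor $h$. By Proposition 4.1, when $g$ is complete it suffices to test transverse traceless $h$, as in [DK].

**Theorem A.** *Let $(M,g)$ be complete and noncompact, with $R_g\ge0$ and $H_g\ge0$.*

1. *If $g$ is not a stable Ricci-flat metric with totally geodesic boundary, then $g$ is flexible.*
2. *If $g$ is such a metric, then it has a fine neighbourhood in which every metric with $R\ge0$ and $H\ge0$ is isometric to $g$.*

This improves the theorem of Kazdan and Cruz–Silva Santos in three ways.

- Uniform equivalence is replaced by arbitrary closeness and arbitrarily fast decay, with all derivatives.
- The scalar curvature increases pointwise, and the mean curvature function is preserved exactly.
- The hypothesis $\mathrm{Ric}\not\equiv0$ is weakened to a necessary and sufficient condition.

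Compared with [DK], we require completeness, but we allow a boundary, Euclidean factors, and perturbations of noncompact support. To my knowledge, Theorem A is new even when $\partial M=\emptyset$.

For example, the product of the Riemannian Schwarzschild metric with $[0,1]$ is Ricci-flat with totally geodesic boundary, but it is unstable (see [DK]) and hence flexible. On the other hand, part 2 applies whenever $N$ is flat or has a parallel spinor [DWW].

A *static potential* is a nonzero solution $V$ of
$$\nabla^2V-(\Delta V)g-V\,\mathrm{Ric}=0\ \text{ in }M,\qquad (\partial_\nu V)\,g|_{T\partial M}=VA\ \text{ on }\partial M. \tag{1.1}$$
The next result shows that sign-changing potentials never obstruct an increase of scalar curvature. It needs neither completeness nor a curvature condition.

**Theorem B.** *Every metric without a positive static potential is flexible.*

We also improve the original statement in its full generality, including incomplete metrics. Call $(M,g)$ *parabolic* if every smooth $V>0$ with $\Delta V\le0$ and $\partial_\nu V=0$ is constant. Consider the property:

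**(U)** For every $\varepsilon>0$ there is a metric $\hat g$ with $|\hat g-g|_g<\varepsilon$, $R_{\hat g}>0$ and $H_{\hat g}\ge0$, such that $H_{\hat g}\equiv0$ if $H_g\equiv0$.

**Theorem C.** *Let $R_g\ge0$ and $H_g\ge0$.*

1. *Property (U) holds, except possibly when $\mathrm{Ric}\equiv0$, $A\equiv0$ and $M$ is parabolic.*
2. *If $n=3$ and $g$ is complete, then (U) fails exactly when $g$ is flat, $A\equiv0$ and the volume growth is at most linear. In that case $M$ has no complete metric at all with $R>0$ and $H\ge0$.*

Theorem A(1) also holds for compact $M$, with the same proof. Theorem A(2) uses noncompactness, and its neighbourhood is not explicit.

## 2. Increasing the scalar curvature

Primes denote derivatives with respect to the metric, at $g$ unless otherwise indicated. For compactly supported $h$ we have Green's formula (see [S, §2]):
$$\int_M V R'h+2\int_{\partial M}VH'h=\int_M\langle h,\nabla^2V-(\Delta V)g-V\mathrm{Ric}\rangle+\int_{\partial M}\langle h|_{T\partial M},(\partial_\nu V)g-VA\rangle. \tag{2.1}$$
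Put
$$Pv=R'(-2vg)=2(n-1)\Delta v+2Rv,\qquad Bv=H'(-2vg)=Hv-(n-1)\partial_\nu v.$$
The conformal metric $\gamma=(1+v)^{-2}g$ satisfies
$$R_\gamma-R_g=(1+v)Pv-R_gv^2-n(n-1)|\nabla v|^2,\qquad H_\gamma-H_g=Bv. \tag{2.2}$$
Note that $Bv$ can be prescribed arbitrarily while $v|_{\partial M}=0$.

We first spread positivity using barriers $e^{-a/\rho}$, a familiar device (compare [BMN]).

**Lemma 2.1.** *Let $U\subset M$ be open and nonempty, and let $K$ be compact. There are $0\le v\in C_c^\infty(M)$ and $C>0$ such that*
$$Bv=0,\qquad v^2+|\nabla v|^2\le C\,Pv\ \text{ on }M\setminus U, \tag{2.3}$$
*and $Pv>0$ on $K\setminus U$.*

*Proof.* The functions $0\le v\in C_c^\infty(M)$ that satisfy (2.3) for some $C$ form a convex cone $\mathcal V$. Let $W=U\cup\bigcup_{v\in\mathcal V}\{Pv>0\}$, an open set. Taking finite sums proves the lemma for compact $K\subset W$. It remains to show that $W=M$.

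*Claim.* Let $\rho$ be smooth on an open subset of $M$, with $\partial_\nu\rho=0$ and $\{\rho\ge0\}$ compact. If $Z=\{\rho\ge0,\ d\rho=0,\ \Delta\rho\le0\}$ lies in $W$, then so does $\{\rho>0\}$.

Choose an open $Z'\supset Z$ with compact closure in $W$, and a smooth $\omega>0$ with $B\omega=0$. Put $v=\omega e^{-a/\rho}$ where $\rho>0$, and $v=0$ elsewhere. Then $Bv=0$ and $v^2+|\nabla v|^2\le C_av$. Where $\rho>0$,
$$\frac{\Delta v}{v}=\frac a{\rho^2}\Big[\frac{a-2\rho}{\rho^2}|\nabla\rho|^2+\Delta\rho+2\langle\nabla\log\omega,\nabla\rho\rangle\Big]+\frac{\Delta\omega}\omega .$$
On the compact set $\{\rho\ge0\}\setminus Z'$ we have $\Delta\rho>0$ wherever $d\rho=0$. So the bracket has a positive lower bound there, uniformly for large $a$. Hence $Pv\ge v$ outside $Z'$ for large $a$.

Choose $v_0\in\mathcal V$ with $Pv_0>0$ on $\overline{Z'}\setminus U$. For large $t$ we have $v+tv_0\in\mathcal V$, and $P(v+tv_0)>0$ on $\{\rho>0\}\setminus U$. This proves the claim.

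Apply the claim to $\rho=r^2-d(q,\cdot)^2$ on small interior balls centred at $q\in W$. It shows that $W\cap\operatorname{int}M$ is closed in $\operatorname{int}M$. Hence $\operatorname{int}M\subset W$.

At a boundary point, take Fermi coordinates $(x,s)$ centred there, and put $\rho=r^2-|x|^2+a_1s^2-a_2s^4$ with $r$ small. Choose $a_1$ so large that $\Delta\rho>0$ on $\{s=0,\ |x|\le r\}$. Then choose $a_2$ so large that $\{\rho\ge0\}$ is compact in the chart. Now $Z\subset\operatorname{int}M$, so the boundary point lies in $W$. ∎

**Lemma 2.2.** *Let $\sigma$ be continuous, with $R_g\ge\sigma$ and $R_g\not\equiv\sigma$. Then every fine neighbourhood of $g$ contains a metric with $R>\sigma$ and $H=H_g$.*

*Proof.* Take a nonempty open $U$ with compact closure in $\{R_g>\sigma\}$. Apply Lemma 2.1 to a compact exhaustion $K_1,K_2,\dots$ to obtain functions $v_j$.

If the $t_j>0$ are small enough, then $v=\sum t_jv_j$ is smooth and lies in any prescribed fine neighbourhood of $0$, because each $v_j$ has compact support. In particular, we may assume that $\gamma=(1+v)^{-2}g$ has $R_\gamma>\sigma$ on $\overline U$. We also require
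$$2^jt_j\big(|R_g|v_j^2+n^2|\nabla v_j|^2\big)\le\tfrac12Pv_j\quad\text{outside }U.$$
Since $|\sum a_j|^2\le\sum2^j|a_j|^2$, formula (2.2) gives $R_\gamma-R_g\ge\frac12Pv>0$ outside $U$. It also gives $H_\gamma=H_g$. ∎

**Remark 2.3.** The condition $R>\sigma$ is finely open. A partition of unity gives arbitrarily finely small $v$ with $v=0$ and $\partial_\nu v<0$ on $\partial M$. By (2.2), we can therefore strictly increase $H$ while keeping $R>\sigma$.

The next lemma solves a differential inequality by convex duality.

**Lemma 2.4.** *Let $F\in C_c^\infty(M)$ satisfy $\int_MFV<0$ for every positive static potential $V$. Then there is a smooth compactly supported $k$ with $H'k=0$, $R'k\ge F$ and $R'k\not\equiv F$.*

*Proof.* Fix $0\le b\in C_c^\infty(M)$ with $b\not\equiv0$. For $G\in C_c^\infty(M)$ define
$$p(G)=\inf\{\lambda\in\mathbb R:\ G-\lambda b\le R'k\ \text{ for some }k\in C_c^\infty\text{ with }H'k=0\}.$$
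Lemma 2.1, with $U=\{b>\frac12\max b\}$ and $K=\operatorname{supp}G$, shows that $p(G)<\infty$. It suffices to prove $p(F)<0$.

Suppose $p(F)\ge0$. Then $p(0)=0$, since otherwise scaling and adding would give $p\equiv-\infty$. It follows that $p(G)\ge-p(-G)>-\infty$, so $p$ is a finite sublinear functional. By the Hahn–Banach theorem there is a linear functional $\ell\le p$ with $\ell(F)=p(F)\ge0$.

We have $\ell(G)\le0$ for $G\le0$, and $\ell(-b)\le-1$. So $\ell$ is a nonzero positive Radon measure on $M$. Moreover, $\ell(R'k)=0$ whenever $H'k=0$.

In the interior, $\ell$ therefore solves the first equation of (1.1) as a distribution. The trace of that equation is elliptic, so $\ell$ has a smooth density $V\ge0$ there, and
$$\nabla^2V=V\Big(\mathrm{Ric}-\frac{R}{n-1}g\Big). \tag{2.4}$$
Along any curve this is a linear ODE for $(V,dV)$. Using normal geodesics, we see that $V$ extends smoothly to $\partial M$.

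The measure $\ell$ does not charge $\partial M$. Indeed, in Fermi coordinates take $v=\psi(x)\varepsilon^2\zeta(s/\varepsilon)$, where $\psi,\zeta$ have compact support and $\zeta(s)=s^2$ near $0$. Then $Bv=0$, so $\ell(Pv)=0$. As $\varepsilon\to0$, the functions $Pv$ stay bounded, tend to $0$ in the interior, and equal $4(n-1)\psi$ on $\partial M$. Thus $\int_{\partial M}\psi\,d\ell=0$.

We can prescribe $k|_{T\partial M}$ arbitrarily and still achieve $H'k=0$, by adding $-2vg$ with $v|_{\partial M}=0$. So (2.1) gives the boundary condition in (1.1).

Finally, $dV=0$ at any zero of $V\ge0$; at a boundary zero this uses the boundary condition. The ODE would then force $V\equiv0$. Hence $V$ is a positive static potential with $\int FV\ge0$, a contradiction. ∎

**Proposition 2.5.** *Suppose that a smooth compactly supported $h$ satisfies $R'h=0$, $H'h=0$ and*
$$\int_MV\,R''(h,h)+2\int_{\partial M}V\,H''(h,h)>0$$
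*for every positive static potential $V$. Then $g$ is flexible.*

*Proof.* Choose a compactly supported $k_0$ with $H'k_0=-\frac12H''(h,h)$. By (2.1), the function $F=-R'k_0-\frac12R''(h,h)$ satisfies the hypothesis of Lemma 2.4. Adding the resulting tensor to $k_0$, we obtain $k$ with
$$f:=R'k+\tfrac12R''(h,h)\ge0,\qquad f\not\equiv0,\qquad H'k+\tfrac12H''(h,h)=0.$$

Let $K$ be a compact neighbourhood of $K_0=\operatorname{supp}h\cup\operatorname{supp}k$. Take $v$ from Lemma 2.1 with $U=\{f>\frac12\max f\}$, and scale it down so that $f+Pv>0$ on $K$. The metrics
$$\gamma_t=(1+t^2v)^{-2}(g+th+t^2k)$$
satisfy
$$R_{\gamma_t}=R_g+t^2(f+Pv)+O(t^3),\qquad H_{\gamma_t}=H_g+O(t^3)$$
in every $C^m$ norm. Outside $K_0$, formulas (2.2) and (2.3) give $R_{\gamma_t}\ge R_g$ and $H_{\gamma_t}=H_g$ for small $t$.

Choose $w_t=O(t^3)$, supported in $K$, with $w_t=0$ and $(n-1)\partial_{\nu_t}w_t=H_{\gamma_t}-H_g$ on $\partial M$. Here $\nu_t$ is the normal for $\gamma_t$. For small $t>0$, the metric $(1+w_t)^{-2}\gamma_t$ has $H=H_g$ and $R\ge R_g$, with strict inequality on $K$.

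These metrics agree with $g$ outside a fixed compact set, so they converge finely to $g$. Apply Lemma 2.2 to them, with $\sigma=R_g$. ∎

Taking $h=0$ proves **Theorem B**.

## 3. A Liouville theorem

**Proposition 3.1.** *Let $g$ be complete, with $R\ge0$ and $H\ge0$. If $V$ is a positive static potential, then $V$ is constant, $\mathrm{Ric}=0$ and $A=0$.*

Without boundary this is due to Anderson [A] and Case [Ca]. For compact boundary, see Medvedev [M]. Step 2 below is a variant of the compactness theorem of Yan and Zhu [YZ] (see also [Fu]). We prove it because here only one boundary component is known to be uniformly convex.

*Proof.* **Step 1: the associated Einstein manifold.** The divergence of (1.1) gives $V\,dR=0$, so $\lambda=R/(n-1)\ge0$ is constant. On the boundary, $A=\kappa g|_{T\partial M}$ with $\kappa=\partial_\nu\log V\ge0$.

For $e$ tangent to $\partial M$ we have $\nabla^2V(e,\nu)=V\,e\kappa$, while the Codazzi equation gives $\mathrm{Ric}(e,\nu)=-(n-2)e\kappa$. By (2.4), $\kappa$ is locally constant.

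We now work on $\overline M=M\times S^1$ with the complete metric $\bar g=g+V^2d\theta^2$. The warped product formulas give, for $f=\log V$,
$$\overline{\mathrm{Ric}}=\lambda\bar g,\qquad \bar A=\kappa\bar g|_{T\partial\overline M},\qquad \Delta f=-\lambda,\qquad\partial_\nu f=\kappa.$$
The boundary is convex. So a shortest path starting in the interior can meet the boundary only at its endpoint [Bi], and Bishop–Gromov comparison holds. Consequently $\overline M$ has volume growth $O(r^{n+1})$. By the Calabi–Yau argument, it has infinite volume if it is noncompact.

**Step 2: $\kappa\equiv0$.** Suppose that $\kappa=c>0$ on a component $\Sigma$ of $\partial\overline M$. Every interior point is joined to $\Sigma$ by a shortest normal geodesic. By Riccati comparison, this geodesic has length at most $1/c$, and the Jacobian of the normal exponential map is nonincreasing along it. Integrating $\psi(t)^2\le2\psi(0)^2+2t\int_0^t(\psi')^2$ along these geodesics gives
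$$\frac{c^2}2\int\psi^2\le\int|\nabla\psi|^2+c\int_\Sigma\psi^2 \tag{3.1}$$
for compactly supported Lipschitz $\psi$.

By polynomial volume growth, the spectrum of the Neumann Laplacian $-\Delta$ contains $0$. Take $u\ne0$ in its spectral subspace for $[0,c^2/4]$. Then $u$ is smooth up to the boundary, $\partial_\nu u=0$, and $\|\nabla\Delta u\|_{L^2}\le\frac{c^2}4\|\nabla u\|_{L^2}<\infty$. For a cutoff $\eta$, Bochner's formula gives
$$\int|\nabla(\eta\nabla u)|^2+\lambda\int\eta^2|\nabla u|^2+\int_{\partial\overline M}\kappa\eta^2|\nabla u|^2=\int|\nabla\eta|^2|\nabla u|^2-\int\eta^2\langle\nabla\Delta u,\nabla u\rangle .$$
Apply (3.1) to $\psi=\eta|\nabla u|$, and let $\eta\to1$ with $\sup|\nabla\eta|\to0$. We get $\frac{c^2}2\int|\nabla u|^2\le\frac{c^2}4\int|\nabla u|^2$.

So $u$ is a nonzero constant in $L^2$, and $\overline M$ is compact. But then $0\ge\int\Delta f=\int_{\partial\overline M}\kappa>0$, a contradiction.

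**Step 3: $f$ is constant.** Put $w=|\nabla f|^2$. By Step 2, $\partial_\nu w=0$. The Hessian of $f$ in the unit circle direction equals $w$, so Bochner's formula gives $\Delta w\ge2w^2$. Multiplying by $w^{n-1}\eta^{2n+2}$ and integrating by parts, we obtain
$$\int w^{n+1}\eta^{2n+2}\le C\int w^n\eta^{2n}|\nabla\eta|^2.$$
By Hölder's inequality, the left side is at most $C\int|\nabla\eta|^{2n+2}$. For the standard cutoff at scale $r$, this is $O(r^{-n-1})$. Hence $w=0$, and (1.1) gives $\mathrm{Ric}=0$ and $A=0$. ∎

## 4. Unstable Ricci-flat metrics

In §4 and §5, $g$ is complete with $\mathrm{Ric}=0$ and $A=0$.

Write $g=ds^2+g_s$ near $\partial M$. The equation $\mathrm{Ric}=0$ expresses $\partial_s^2g_s$ as $2\mathrm{Ric}(g_s)$ plus a quadratic form in $\partial_sg_s$. Since $\partial_sg_s=0$ at $s=0$, induction shows that all odd $s$-derivatives vanish there. So the double $N$ is smooth, complete and Ricci-flat.

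On $N$ we identify vector fields with 1-forms. We write $\Delta=-\nabla^*\nabla$, and $\|\cdot\|$ for the $L^2$ norm. Put
$$(DX)_{ij}=\nabla_iX_j+\nabla_jX_i,\qquad\beta h=\operatorname{div}h-\tfrac12d\operatorname{tr}h .$$
We use the standard identities of Ricci-flat geometry:
$$2\mathrm{Ric}'h=\mathcal Lh+D\beta h,\quad R'h=\operatorname{div}\beta h-\tfrac12\Delta\operatorname{tr}h,\quad\beta DX=\Delta X,\quad\mathrm{Ric}'DX=0. \tag{4.1}$$
Moreover, if $\mathcal L$ is taken to mean $-\Delta$ on functions and 1-forms, then it commutes with $d$, $\operatorname{div}$, $\operatorname{tr}$, $D$ and $u\mapsto ug$.

For compactly supported $h$, the second variation of $\int_NR_\gamma\,dv_\gamma$ at $g$ is $-\frac12Q(h)$, where
$$Q(h)=\int_N\langle2\mathrm{Ric}'h-(R'h)g,h\rangle=E(h)-\|\operatorname{div}h\|^2-\|\operatorname{div}h-d\operatorname{tr}h\|^2. \tag{4.2}$$
The forms $E$ and $Q$ extend to compactly supported $W^{1,2}$ tensors. The operator in (4.2) is symmetric and annihilates $DX$. Hence $Q(h+DX)=Q(h)$ for compactly supported $X\in W^{2,2}$.

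**Proposition 4.1.** *If $g$ is unstable, there is a smooth, even, compactly supported $k$ with $\operatorname{tr}k=0$, $\operatorname{div}k=0$ and $E(k)<0$.*

*Proof.* Define $Jh=2\mathrm{Ric}'h-\frac1{n-1}(R'h)g$. This operator commutes with $\mathcal L$. The linearized Bianchi identity gives
$$\operatorname{div}Jh=\tfrac{n-2}{n-1}\,dR'h=d\operatorname{tr}Jh .$$
Thus $R'Jh=0$, and so $J^2h=2\mathrm{Ric}'Jh$ is transverse and traceless.

Take an even compactly supported $h_0$ with $E(h_0)<0$, and solve
$$\ddot h+\mathcal Lh=0,\qquad h(0)=h_0,\qquad\dot h(0)=0.$$
Since $N$ is complete, there is a unique global smooth solution, and it has compact support at each time [BGP, Ch. 3]. By uniqueness it is even.

The energy $\|\dot h\|^2+E(h)$ is conserved, so $y=\|h\|^2$ satisfies
$$y''=4\|\dot h\|^2-2E(h_0).$$
Hence $y''>0$ and $yy''\ge(y')^2$. For $t>0$, the function $\log y$ is therefore convex and strictly increasing. So $\|h\|$ grows at least exponentially.

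Both $\beta h$ and $R'h$ solve $\ddot\xi=\Delta\xi$, which conserves $\|\dot\xi\|^2+\|\nabla\xi\|^2$. By (4.1),
$$\|\ddot h\|=\|\mathcal Lh\|\le\|Jh\|+C(1+t).$$
Thus $\|Jh\|$ is not polynomially bounded. The same estimate for the solution $Jh$ shows that $\|J^2h\|$ is not polynomially bounded either.

Now $k=J^2h$ also solves the wave equation. If $E(k(t))\ge0$ for all $t\ge0$, conservation of energy would bound $\|\dot k\|$, a contradiction. So $E(k(t))<0$ for some $t$. ∎

**Proof of Theorem A(1).** By Theorem B and Proposition 3.1, we may assume that $\mathrm{Ric}=0$, $A=0$, and all positive static potentials are constant. By hypothesis, $g$ is then unstable. Take $k$ from Proposition 4.1.

We have $R'k=0$. Since $k$ is even, $H_{g+tk}=0$ for all small $t$. Finally, $\int_NR''(k,k)=-\frac12Q(k)=-\frac12E(k)>0$. So Proposition 2.5 applies to $k|_M$. ∎

## 5. Rigidity of stable metrics

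Assume now that $M$ is noncompact and $g$ is stable. By the Calabi–Yau theorem, $N$ has at least linear volume growth.

We first prove rigidity for perturbations supported in a fixed compact set. We use a second-variation argument in the spirit of [FM, DK], carried out in $W^{1,p}$ so that it applies to doubled metrics. We then pass to a fine neighbourhood by induction.

### 5.1. The linear problem

**Lemma 5.1.** *Let $k\in W^{1,2}$ be even and compactly supported, with $R'k=0$. Then $Q(k)\ge0$, and equality implies $\mathrm{Ric}'k=0$ on $N$.*

*Proof.* A cutoff argument shows that an $L^2$ vector field with $\Delta X=0$ is parallel. It is then zero, since the volume is infinite. So $\Delta C_c^\infty$ is dense in $L^2$, and we can choose even $X_j\in C_c^\infty$ with $\Delta X_j\to\beta k$ in $L^2$.

Put $k_j=k-DX_j$. Then $\|\beta k_j\|\to0$. Pairing $R'k_j=0$ with $\operatorname{tr}k_j$ gives $\|d\operatorname{tr}k_j\|\le2\|\beta k_j\|\to0$. By (4.2),
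$$Q(k)=Q(k_j)=E(k_j)+o(1),$$
so $Q(k)\ge0$.

If $Q(k)=0$, the Cauchy–Schwarz inequality for the nonnegative form $E$ gives $\mathcal Lk_j\to0$ as distributions. Hence $2\mathrm{Ric}'k=\mathcal Lk_j+D\beta k_j\to0$. ∎

**Lemma 5.2.** *If $k\in W^{1,2}$ has compact support and $\mathrm{Ric}'k=0$, then $k=DZ$ for some $Z\in W^{2,2}_{\rm loc}(N)$.*

*Proof.* We first use analytic continuation, as Nomizu does for Killing fields [N]. By the DeTurck–Kazdan theorem, $g$ is real analytic in harmonic coordinates. On a small coordinate ball $O$, solve $\Delta X=\beta k$. By (4.1), $\bar k=k-DX$ satisfies $\beta\bar k=0$ and $\mathcal L\bar k=0$. So $\bar k$ is analytic.

Every vector field satisfies
$$2\nabla_i\nabla_jY_l=\nabla_i(DY)_{jl}+\nabla_j(DY)_{il}-\nabla_l(DY)_{ij}+(\mathrm{Rm}*Y)_{ijl}. \tag{5.1}$$
So for a solution of $DY=\bar k$, the pair $(Y,\nabla Y)$ solves an inhomogeneous linear ODE with analytic coefficients along coordinate segments. Given a germ of a solution at a point of $O$, integrate this ODE radially from that point. The result is an analytic vector field on $O$ extending the germ, and it solves $DY=\bar k$ by analyticity.

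Thus each germ of a solution of $DZ=k$ at a point of $O$ extends uniquely to $O$. These germs therefore form a covering space of $N$. It is nonempty, because $Z=0$ is a solution outside $\operatorname{supp}k$.

We control the monodromy by the splitting theorem (compare [So]). Let $U$ be an unbounded component of the complement of a smooth compact neighbourhood of $\operatorname{supp}k$. The zero germs lift $\overline U$ to a closed set with compact boundary in some component $\widetilde N$ of the covering.

Suppose $\widetilde N$ has more than one sheet. Then the complement of this lift is also unbounded, so $\widetilde N$ has at least two ends. By the Cheeger–Gromoll theorem, it is the product of $\mathbb R$ with a compact manifold, and so has linear volume growth. If there are at least $m$ sheets, lifting geodesics from $m$ preimages of a point $o$ gives
$$\operatorname{vol}B_{r+C_m}(\tilde o)\ge m\operatorname{vol}B_r(o)\ge mcr\qquad(r\ge1),$$
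with $c>0$ independent of $m$. Letting $r\to\infty$ bounds $m$.

So $\widetilde N$ always has finitely many sheets. The average of the corresponding local solutions is a global solution of $DZ=k$. ∎

### 5.2. A slice and a coercivity statement

Fix $p>n$ and smooth, bounded, reflection-invariant open sets $\Omega\Subset\Omega'\subset N$. For $q\in\{2,p\}$, let $\mathcal H_q$ be the space of even symmetric 2-tensors in $W_0^{1,q}(\Omega)$. Let $\mathcal Y_q$ be the space of even vector fields in $W_0^{2,q}(\Omega)$. We extend all of these by zero. Write $\|\cdot\|_1$ for the $W^{1,2}$ norm, and $\|\cdot\|_{-1}$ for the norm dual to $\|\nabla u\|$ on $W_0^{1,2}(\Omega')$.

The Killing fields on $N\setminus\overline\Omega$ form a finite-dimensional space. By the covering property above with $k=0$, each of them continues as a Killing field across a collar of $\partial\Omega$. It can then be cut off inside $\Omega$.

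Lemma 5.2 and averaging over the reflection therefore give a finite-dimensional space $\mathcal Z$ of smooth even vector fields, with $\operatorname{supp}DZ\Subset\Omega$ for $Z\in\mathcal Z$, such that
$$\{k\in\mathcal H_2:\ \mathrm{Ric}'k=0\text{ on }N\}=D\mathcal Y_2+D\mathcal Z. \tag{5.2}$$
Shrinking $\mathcal Z$, we may assume that the sum is direct and that $D$ is injective on $\mathcal Z$.

Fix an even $\chi\in C_c^\infty(\Omega')$ equal to $1$ near $\overline\Omega$. Fix also a linear extension operator $\mathrm{Ext}:W^{2,q}(\Omega'\setminus\overline\Omega)\to W^{2,q}(\Omega')$ that is bounded for both values of $q$ and preserves evenness. For $h\in\mathcal H_q$, solve
$$\Delta X_h=\beta h\ \text{ in }\Omega',\qquad X_h=0\ \text{ on }\partial\Omega',$$
and put
$$Th=\chi X_h-\mathrm{Ext}\big(\chi X_h|_{\Omega'\setminus\overline\Omega}\big).$$
Then $T:\mathcal H_q\to\mathcal Y_q$ is bounded. For $Y\in\mathcal Y_q$ we have $X_{DY}=Y$, so $TDY=Y$.

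In particular, $D\mathcal Y_2$ is closed. So there is a bounded linear map $\Lambda:\mathcal H_2\to\mathcal Z$ with $\Lambda(DY+DZ)=Z$. Set $\Theta=(T,\Lambda)$. The map
$$(Y,Z)\longmapsto\Theta(DY+DZ)=(Y+TDZ,\ Z) \tag{5.3}$$
is an automorphism of $\mathcal Y_q\oplus\mathcal Z$.

**Lemma 5.3.** *There is no sequence $k_i\in\mathcal H_2$ with*
$$\|k_i\|_1=1,\qquad\Theta k_i=0,\qquad\|R'k_i\|_{-1}\to0,\qquad\limsup Q(k_i)\le0.$$

*Proof.* Suppose there is one, and pass to a weak limit $k$. Then $\Theta k=0$ and $R'k=0$, so $Q(k)\ge0$ by Lemma 5.1. The tensors $l_i=k_i-k$ tend weakly to $0$, and
$$Q(k_i)=Q(k)+Q(l_i)+o(1).$$

The fields $X_i=X_{l_i}$ tend to $0$ weakly in $W^{2,2}$, hence strongly in $W^{1,2}$. Put $m_i=l_i-D(\chi X_i)$. Then $m_i\to0$ and $\beta m_i=-[\Delta,\chi]X_i\to0$ in $L^2$. Pairing $R'm_i=R'k_i$ with $\operatorname{tr}m_i$ gives $\|d\operatorname{tr}m_i\|\to0$. By (4.2),
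$$Q(l_i)=Q(m_i)=\|\nabla m_i\|^2+o(1).$$
It follows that $Q(k)=0$ and $\|m_i\|_1\to0$. Lemma 5.1, (5.2) and (5.3) now give $k=0$.

Outside $\Omega$ we have $D(\chi X_i)=-m_i$. By (5.1), $\chi X_i\to0$ in $W^{2,2}(\Omega'\setminus\overline\Omega)$. Since $Tl_i=0$, the same convergence holds in $W^{2,2}(\Omega')$. Thus $k_i=m_i+D(\chi X_i)\to0$ in $W^{1,2}$, a contradiction. ∎

### 5.3. Perturbations with fixed support

**Proposition 5.4.** *Let $K\subset M$ be compact. Let $\gamma$ be a $C^3$ metric on $M$ that equals $g$ outside $K$ and has $R_\gamma\ge0$ and $H_\gamma\ge0$. If $\varepsilon=\|\gamma-g\|_{C^3}$ is small enough, depending on $K$, then $\gamma=\varphi^*g$ for a $C^4$ diffeomorphism $\varphi$ of $M$. Moreover, $\varphi\to\mathrm{id}$ locally uniformly as $\varepsilon\to0$.*

*Proof.* **Step 1: doubling.** Let $s$ be the distance to $\partial M$. Let $\xi$ be the vector field on $\partial M$ for which $\partial_s+\xi$ is $\gamma$-orthogonal to $\partial M$. Pull $\gamma$ back by
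$$(x,s)\mapsto\big(\exp_x^{\partial M}(s\zeta(s)\xi(x)),\,s\big),$$
where $\zeta$ is a fixed cutoff with small support, equal to $1$ near $0$. This map is a compactly supported diffeomorphism, $C^3$-close to the identity.

We may thus assume that $\gamma(\partial_s,T\partial M)=0$, that $\|\gamma-g\|_{C^2}\le C\varepsilon$, and that $\gamma-g$ is supported in a fixed compact set. The even extension of $\gamma$ to $N$ is then Lipschitz. For a fixed $\Omega$, we have $\gamma-g\in\mathcal H_p$ with norm $O(\varepsilon)$.

Since $g$ is Ricci-flat, every $C^2$ metric $\gamma$ satisfies $R_\gamma\,dv_\gamma=\mu(\gamma)\,dv_g$, where
$$\mu(\gamma)=\operatorname{div}W+b(\gamma)(\nabla\gamma,\nabla\gamma),\qquad W^k=\frac{dv_\gamma}{dv_g}\,\gamma^{ij}\gamma^{kl}(\nabla_i\gamma_{jl}-\nabla_l\gamma_{ij}).$$
Here $b(\gamma)$ is a quadratic form depending smoothly on the pointwise value of $\gamma$. As in [LL], this formula defines a compactly supported distribution $\mu(\gamma)$ for all $\gamma$ near $g$ in $g+\mathcal H_p$. Put
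$$S(\gamma)=\langle\mu(\gamma),1\rangle=\int_Nb(\gamma)(\nabla\gamma,\nabla\gamma).$$

For our doubled metric, at $s=0+$ we have, with tangential indices $a,b$,
$$W^s\,d\sigma_g=-\frac{dv_\gamma}{dv_g}\,\gamma^{ss}\gamma^{ab}\partial_s\gamma_{ab}\,d\sigma_g=2H_\gamma\,d\sigma_\gamma .$$
Since $W^s$ is odd in $s$,
$$\mu(\gamma)\,dv_g=R_\gamma\,dv_\gamma+4H_\gamma\,d\sigma_\gamma\ge0. \tag{5.4}$$

**Step 2: fixing the gauge.** Each $Z\in\mathcal Z$ is a complete vector field, because $|Z|$ is constant along its orbits outside $\Omega$. Let $\phi_Z$ be its time-one flow. For small $Z$, the tensor $\phi_Z^*g-g$ is supported in $\Omega$.

For small $(Y,Z)\in\mathcal Y_p\oplus\mathcal Z$, define a $C^1$ diffeomorphism and a metric by
$$\varphi_{Y,Z}(x)=\phi_Z(\exp_xY(x)),\qquad g_{Y,Z}=\varphi_{Y,Z}^*g.$$
Pointwise, $g_{Y,Z}$ is a smooth function of $(Z,Y,\nabla Y)$. As $p>n$, the map $(Y,Z)\mapsto g_{Y,Z}-g$ is smooth into $\mathcal H_p$. Its derivative at $0$ is $DY+DZ$.

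By (5.3) and the inverse function theorem, there is $(Y,Z)$ of size $O(\varepsilon)$ such that
$$k=\gamma-g_{Y,Z}\quad\text{satisfies}\quad\Theta k=0.$$
We will show that $k=0$.

**Step 3: expansion.** For $\tilde\gamma$ within $O(\varepsilon)$ of $g$ in $W^{1,p}$, the Sobolev and Hölder inequalities give
$$|\tilde\gamma-g|\le C\varepsilon,\qquad\big\||\nabla\tilde\gamma|\,u\big\|\le C\varepsilon\|u\|_1\quad\text{for }u\in W_0^{1,2}(\Omega').$$
Differentiating the formulas for $\mu$ and $S$, we obtain
$$\|\mu'(\tilde\gamma)k-R'k\|_{-1}\le C\varepsilon\|k\|_1,\qquad\big|S''(\tilde\gamma)(k,k)+\tfrac12Q(k)\big|\le C\varepsilon\|k\|_1^2.$$

At $g_{Y,Z}$, each of $\mu$, $S$ and $S'$ vanishes. For smooth $Y$ this holds because $g_{Y,Z}$ is Ricci-flat, and the general case follows by continuity. Taylor expansion about $g_{Y,Z}$ therefore gives
$$\|\mu(\gamma)-R'k\|_{-1}\le C\varepsilon\|k\|_1,\qquad\big|S(\gamma)+\tfrac14Q(k)\big|\le C\varepsilon\|k\|_1^2. \tag{5.5}$$
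By (5.4), $S(\gamma)\ge0$. Hence
$$Q(k)\le C\varepsilon\|k\|_1^2,\qquad S(\gamma)\le C\|k\|_1^2. \tag{5.6}$$

Now solve $-\Delta u=\mu(\gamma)$ with $u\in W_0^{1,2}(\Omega')$. Since $L^{p/2}\subset W^{-1,p}$, the right side is $O(\varepsilon)$ in $W^{-1,p}$. So $\sup|u|\le C\|u\|_{W^{1,p}}\le C\varepsilon$. Because $\mu(\gamma)$ is a *positive* measure of mass $S(\gamma)$,
$$\|\mu(\gamma)\|_{-1}^2=\langle\mu(\gamma),u\rangle\le C\varepsilon\,S(\gamma)\le C\varepsilon\|k\|_1^2.$$
By (5.5), $\|R'k\|_{-1}\le C\sqrt\varepsilon\,\|k\|_1$. Together with (5.6) and Lemma 5.3, this forces $k=0$ for small $\varepsilon$.

**Step 4: conclusion.** The map $\varphi_{Y,Z}$ is isotopic to the identity through diffeomorphisms that commute with the reflection. It therefore preserves $M$. Undoing Step 1 gives a $C^1$ isometry $\varphi:(M,\gamma)\to(M,g)$, which tends to the identity as $\varepsilon\to0$.

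It intertwines the exponential maps, so it is $C^2$ in the interior. The transformation law for Christoffel symbols then shows that it is $C^4$ up to the boundary. ∎

### 5.4. Proof of Theorem A(2)

The threshold in Proposition 5.4 depends on $K$. To overcome this, we use the fact that the proposition applies again at each metric $\varphi^*g$ that it produces.

Fix $o\in M$, and consider compactly supported $C^3$ symmetric tensors $h$ with $|h|_g<\frac12$.

- Call $h$ *trivial* if $g+h=\varphi^*g$ for a $C^4$ diffeomorphism $\varphi$ with $d_g(o,\varphi(o))<1$.
- Call $h$ *good* if it is trivial, or if $R_{g+h}$ or $H_{g+h}$ is negative somewhere.

*Among tensors supported in a fixed compact set $K$, goodness is $C^3$-open.* Negativity at some point is clearly an open condition. If $g+h=\varphi^*g$ is trivial, write
$$g+h+h'=\varphi^*(g+\varphi_*h').$$
For small $h'$, apply Proposition 5.4 on $\varphi(K)$. It shows that this metric either has $R$ or $H$ negative somewhere, or equals $(\psi\circ\varphi)^*g$ with $\psi$ near the identity. In both cases $h+h'$ is good.

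Let $(\chi_j)_{j\ge1}$ be a locally finite partition of unity with compact supports. Given $\delta_j>0$, let $\mathcal A_j$ be the $C^3$ closure of the set of smooth tensors that are supported in $\operatorname{supp}\chi_j$ and have $C^4$ norm at most $\delta_j$. By the Arzelà–Ascoli theorem, the sets
$$\mathcal K_0=\{0\},\qquad\mathcal K_j=\mathcal A_1+\dots+\mathcal A_j$$
are compact in $C^3$.

We choose the $\delta_j$ inductively. Suppose all elements of $\mathcal K_{j-1}$ are good. By compactness and openness, so are all elements of $\mathcal K_j$ when $\delta_j$ is small. There is then $\eta_j\in(0,1/j)$ with the following property:

$(*)$ If $h\in\mathcal K_j$, $\|h'\|_{C^3(M)}\le\eta_j$, and $g+h+h'$ has $R\ge0$ and $H\ge0$, then $h$ is within $1/j$ of a trivial tensor in $C^0$.

Indeed, a sequence of counterexamples with $h'\to0$ would subconverge to an element of $\mathcal K_j$ that is not good. In the induction we also require $\delta_j\le2^{-j}\eta_i$ for all $i<j$.

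Consider the fine neighbourhood
$$\mathcal U=\{g+h:\ \|\chi_jh\|_{C^4}<\delta_j\text{ for all }j\}.$$
Let $\gamma=g+h\in\mathcal U$ have $R\ge0$ and $H\ge0$. Apply $(*)$ to the decomposition $h=\sum_{i\le j}\chi_ih+\sum_{i>j}\chi_ih$. We obtain diffeomorphisms $\varphi_j$ with
$$\sup_M|\varphi_j^*g-\gamma|_g\le2/j,\qquad d_g(o,\varphi_j(o))<1.$$
Both metrics are complete, and the bi-Lipschitz constants of $\varphi_j:(M,\gamma)\to(M,g)$ tend to $1$. By Arzelà–Ascoli, applied to the $\varphi_j$ and their inverses, a subsequence converges to a distance-preserving bijection. By the Myers–Steenrod theorem this is a Riemannian isometry in the interior. It is smooth up to the boundary as in Step 4 above. ∎

## 6. Proof of Theorem C

**(1)** If $R_g\not\equiv0$, use Lemma 2.2. If there is no positive static potential, use Theorem B. Otherwise there is a positive static potential $V$, with $\Delta V=0$ and $(n-1)\partial_\nu V=HV$. If $V$ is constant, then $\mathrm{Ric}=0$ and $A=0$, so we may assume that $M$ is not parabolic.

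In either remaining case there is a nonconstant $V>0$ with $\Delta V\le0$ and $\partial_\nu V\ge0$, where $\partial_\nu V\equiv0$ if $H\equiv0$. For small $\delta>0$, the function $u=1-\delta e^{-V}$ is uniformly close to $1$, and
$$\Delta u=\delta e^{-V}(\Delta V-|\nabla V|^2)\le0,\qquad\Delta u\not\equiv0,\qquad\partial_\nu u=\delta e^{-V}\partial_\nu V .$$
So $u^{4/(n-2)}g$ has $R\ge0$, $R\not\equiv0$ and $H\ge0$, and a minimal boundary stays minimal. Now apply Lemma 2.2.

**(2)** Ricci-flat 3-manifolds are flat. By (1), it suffices to treat complete flat metrics with $A=0$, which we do in every dimension.

Let $G$ be the discrete group of all lifts to $\mathbb R^n$ of the identity and the reflection of $N$. By Bieberbach's theorem [Ra, §5.4], $G$ preserves an affine subspace $\mathbb R^{n-m}\times\{0\}$, on which a subgroup of finite index acts faithfully as a lattice of translations. Thus $G\subset\mathrm{Isom}(\mathbb R^{n-m})\times O(m)$, and $M$ has volume growth of order $r^m$.

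Suppose $m\ge2$. Put $f=\sqrt{1+|y|^2}$ for $y\in\mathbb R^m$. The metric $g+\delta\,df^2$ is $G$-invariant and lies within $\delta$ of $g$. It is the product of a flat factor with a strictly convex graph of dimension $m$, so it has $R>0$. It descends to an even metric on $N$, for which $\partial M$ is totally geodesic. So (U) holds.

Suppose $m\le1$. Then $N$ is finitely covered by $T^n$ or $T^{n-1}\times\mathbb R$. Neither has a complete metric of positive scalar curvature [GL]. By Frerichs's theorem [Fr], a complete metric on $M$ with $R>0$ and $H\ge0$ can be deformed to one whose double is smooth, complete and has $R>0$. So $M$ has no such metric. ∎

## References

[A] M. T. Anderson, Scalar curvature, metric degenerations and the static vacuum Einstein equations on 3-manifolds, I, *Geom. Funct. Anal.* 9 (1999).

[BGP] C. Bär, N. Ginoux, F. Pfäffle, *Wave Equations on Lorentzian Manifolds and Quantization*, EMS, 2007.

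[Bi] R. L. Bishop, Infinitesimal convexity implies local convexity, *Indiana Univ. Math. J.* 24 (1974).

[BMN] S. Brendle, F. C. Marques, A. Neves, Deformations of the hemisphere that increase scalar curvature, *Invent. Math.* 185 (2011).

[Ca] J. Case, The nonexistence of quasi-Einstein metrics, *Pacific J. Math.* 248 (2010).

[Co] J. Corvino, Scalar curvature deformation and a gluing construction for the Einstein constraint equations, *Comm. Math. Phys.* 214 (2000).

[CS] T. Cruz, A. Silva Santos, Curvature deformations on complete manifolds with boundary, arXiv preprint, January 2025.

[DK] M. Dahl, K. Kröncke, Local and global scalar curvature rigidity of Einstein manifolds, arXiv:2109.09556.

[DWW] X. Dai, X. Wang, G. Wei, On the stability of Riemannian manifold with parallel spinors, *Invent. Math.* 161 (2005).

[FM] A. Fischer, J. Marsden, Deformations of the scalar curvature, *Duke Math. J.* 42 (1975).

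[Fr] H. Frerichs, Scalar curvature deformations with non-compact boundaries, arXiv:2403.03941.

[Fu] Y. Fujitani, A remark on the compactness of manifolds with non-negative Ricci curvature and uniformly convex boundary, arXiv:2611.04866.

[GL] M. Gromov, H. B. Lawson, Positive scalar curvature and the Dirac operator on complete Riemannian manifolds, *Publ. Math. IHÉS* 58 (1983).

[K] J. Kazdan, Deformation to positive scalar curvature on complete manifolds, *Math. Ann.* 261 (1982).

[LL] D. Lee, P. LeFloch, The positive mass theorem for manifolds with distributional curvature, *Comm. Math. Phys.* 339 (2015).

[M] V. Medvedev, On static manifolds with boundary admitting a nowhere-vanishing static potential, arXiv:2609.11349.

[N] K. Nomizu, On local and global existence of Killing vector fields, *Ann. of Math.* 72 (1960).

[Ra] J. Ratcliffe, *Foundations of Hyperbolic Manifolds*, 2nd ed., Springer, 2006.

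[S] H. Sheng, Localized deformation of the scalar curvature and the mean curvature, arXiv:2402.08619.

[So] C. Sormani, On loops representing elements of the fundamental group of a complete manifold with nonnegative Ricci curvature, *Indiana Univ. Math. J.* 50 (2001).

[YZ] Z. Yan, X. Zhu, Nonnegative Ricci curvature and uniformly convex boundary forces compactness, arXiv:2605.31477.
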